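\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Gabor sign retrieval on irrational lattices]{Sampling on a fine irrational lattice guarantees uniqueness in Gabor sign retrieval}
\author{Claude}
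\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a single lattice of Gabor transform magnitudes can determine all real-valued square-integrable signals up to sign. In dimension one, a sufficiently fine lattice does so if and only if it meets the frequency axis only at the origin. In every dimension, almost every sufficiently fine lattice does so. This answers a question of Grohs and Liehr for the Gaussian window.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Gabor transform} of a signal $f \in L^2(\bbR^d)$ is
\begin{equation*}
    \calG f (x,\omega) := 2^{d/4} \int_{\bbR^d} f(s) \rme^{-\pi \abs{s-x}^2} \rme^{-2\pi\rmi s \cdot \omega} \dd s, \qquad (x,\omega) \in \bbR^{2d}.
\end{equation*}
\emph{Sampled Gabor phase retrieval} asks whether the values of $\abs{\calG f}$ on a discrete set, most importantly a lattice\footnote{All lattices in this paper have full rank.}, determine $f$ up to global phase. We study this question for real-valued signals, such as sound and images, and then speak of \emph{Gabor sign retrieval}.

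Uniqueness on lattices was first obtained under restrictions on the support of the signal in time or in frequency. Real-valued bandlimited signals are treated in \cite{alaifari2021uniqueness}, and complex-valued compactly supported or bandlimited signals in \cite{grohs2023injectivity}. Wellershoff \cite{wellershoff2022sampling} then showed that two frequency bins, each sampled at twice the Nyquist rate, suffice for all bandlimited signals. Without such restrictions, no lattice determines all complex-valued signals in $L^2(\bbR)$. This was proven for the Gaussian window in \cite{alaifari2021phase} and for arbitrary windows in \cite{grohs2022foundational}. The counterexamples can be chosen real-valued on all separable and all rational lattices, in every dimension \cite{grohs2023nonuniqueness}. Positive results for general signals have therefore used several windows \cite{grohs2024multi} or sampling sets other than lattices, such as square-root lattices \cite{grohs2025squareroot} and unions of perturbed lattices \cite{grohs2025liouville}.

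In \cite[Problems 4.1 and 4.2]{grohs2022foundational}, Grohs and Liehr ask whether either of two natural relaxations restores uniqueness for a single window. Problem 4.2 keeps all complex-valued signals and asks for a separated sampling set. It was recently solved in \cite{dedios2026phase}. Problem 4.1 keeps the lattice: \emph{given a real-valued window, is there a lattice on which the magnitudes determine every real-valued square-integrable signal up to sign?} To our knowledge, no window and lattice with this property were known.

In this paper, we answer Problem 4.1 affirmatively for the Gaussian window and find all sufficiently fine lattices that work: they are exactly those which meet the frequency axis $\{0\} \times \bbR$ only at the origin (Theorem~\ref{thm:main}). An example is
\begin{equation*}
    \left\{ a \,(m + \sqrt{2}\, n,\, n) \,;\, m,n \in \bbZ \right\},
\end{equation*}
for any $a > 0$ below an absolute constant. Here, equidistant frequency bins are sampled at a common rate, each with its own delay. No assumption on the bandwidth, support or smoothness of the signal is needed. In dimension $d$, we prove uniqueness for all sufficiently fine lattices satisfying a Diophantine condition which holds almost everywhere (Theorem~\ref{thm:higher}). Finally, we characterise the unions of two fine lattices which determine all complex-valued signals in $L^2(\bbR)$ (Theorem~\ref{thm:two}).

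\begin{remark}
    Our starting point is the mechanism of \cite{wellershoff2022sampling}, where the ambiguities left by one line are forced to be periodic by a second line. We prove an analogue in which the lines are replaced by two incommensurable lattices. A real-valued signal supplies the second lattice for free because $\abs{\calG f(x,-\omega)} = \abs{\calG f(x,\omega)}$, a symmetry which is also used in \cite{grohs2024multi,grohs2025liouville}. The difficulty is that, without bandlimitedness, no sampling theorem takes us from the lattices to a continuum.
\end{remark}

\subsection*{Notation}

We identify $(x,\omega) \in \bbR^{2d}$ with $x - \rmi \omega \in \bbC^d$. For $\mu, z \in \bbC^d$, we write $\mu \cdot z := \sum_j \mu_j z_j$, and $\bbD(z,r)$ is the closed ball of radius $r$ around $z$. A set is \emph{$\delta$-dense} if it meets every closed ball of radius $\delta$. Two lattices are \emph{commensurable} if their intersection is a lattice. We write $f \sim g$ if $f = \rme^{\rmi \alpha} g$, for some $\alpha \in \bbR$.

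The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line. Throughout, $\kappa > 0$ is a number which is sufficiently small in terms of $d$ alone, and
\begin{equation*}
    h := \kappa^{2d+2}, \qquad t := \frac{\kappa^2}{h^2}, \qquad r_0 := \frac{1}{\sqrt t} = \frac{h}{\kappa}, \qquad \delta_d := \frac{h}{4d}.
\end{equation*}

\subsection*{Definitions and basic notions}

The \emph{Bargmann transform}
\begin{equation*}
    \calB f (z) := 2^{d/4} \int_{\bbR^d} f(s) \rme^{2\pi s \cdot z - \pi \abs{s}^2 - \frac{\pi}{2} z \cdot z} \dd s, \qquad z \in \bbC^d,
\end{equation*}
maps $L^2(\bbR^d)$ injectively into the entire functions and satisfies \cite[Section 3.4]{grochenig2001foundations}
\begin{equation}\label{eq:bargmann}
    \abs{\calB f(z)} \rme^{-\frac{\pi}{2} \abs{z}^2} = \abs{\calG f(x,\omega)} \leq \norm{f}_{L^2}, \qquad z = x - \rmi \omega.
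\end{equation}

To a lattice $\Lambda \subset \bbC^d$, we associate the lattice
\begin{equation*}
    \Lambda^\circ := \{ \mu \in \bbC^d \,;\, \Im (\mu \cdot \lambda) \in \pi \bbZ \mbox{ for all } \lambda \in \Lambda \}
\end{equation*}
of exponents $\mu$ for which $\rme^{\mu \cdot z}$ is real on $\Lambda$. If $d = 1$, then $\Lambda^\circ$ is a real multiple of the complex conjugate $\overline \Lambda$.

We call $\Lambda$ \emph{regular} if it has a basis $e_1,\dots,e_{2d}$ with $\abs{e_j - h \iota_j} \leq \delta_d$, where $\iota_1,\dots,\iota_{2d}$ is the standard basis of $\bbR^{2d}$. Every $\delta_d$-dense lattice contains a regular sublattice, and the conjugate of a regular lattice is regular. The singular values of the basis matrix lie in $[h/2,3h/2]$, which gives the following properties.
\begin{enumerate}
    \item[(R1)] The lattice $\Lambda$ is $Ch$-dense.
    \item[(R2)] Distinct points of $\Lambda^\circ$ have distance at least $2/h$, and $\bbD(0,r)$ contains at least $c (rh)^{2d}$ points of $\Lambda^\circ$.
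    \item[(R3)] For $\nu \in \bbC^d$, we have $\operatorname{dist}(\nu,\Lambda^\circ) \leq C h^{-1} \sum_j \abs{\sin \Im (\nu \cdot e_j)}$.
\end{enumerate}

A \emph{series} is an expression $A = \sum_{\mu \in \Lambda^\circ} a_\mu \rme^{\mu \cdot z}$, which we identify with its sequence of coefficients. It is \emph{real} if all $a_\mu$ are real. For $x \in \bbC^d$, the series for which
\begin{equation*}
    \norm{A}_x := \sum_{\mu \in \Lambda^\circ} \abs{a_\mu} \rme^{\Re (\mu \cdot x)}
\end{equation*}
is finite form a commutative Banach algebra, on which evaluation at $x$ is multiplicative. For entire functions $H$, we also use
\begin{equation*}
    \norm{H}_* := \sup_{z \in \bbC^d} \abs{H(z)} \rme^{-t \abs{z}^2}.
\end{equation*}

\section{Preliminaries}

Given two signals $f$ and $g$, the functions
\begin{equation}\label{eq:FG}
    F := \rmi (\calB f + \calB g), \qquad G := \calB f - \calB g
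\end{equation}
satisfy $\Im (F \overline G) = \abs{\calB f}^2 - \abs{\calB g}^2$. In this section, we therefore fix regular lattices $\Lambda$ and $\Gamma$, with bases $(e_j)$ and $(e_j')$, and entire functions $F$ and $G$ such that
\begin{equation}\label{eq:standing}
    G \not\equiv 0, \qquad \abs{F(z)} + \abs{G(z)} = O(\rme^{2\abs{z}^2}), \qquad \Im (F \overline G) = 0 \mbox{ on } \Lambda \cup \Gamma.
\end{equation}
All series have their exponents in $\Lambda^\circ$. We analyse $F/G$ in three steps.

\begin{enumerate}
    \item Using $\Lambda$, we show that $F/G$ is extremely close to a quotient of two real series on every large ball.
    \item Around most points, this quotient expands into a single real series. Using $\Gamma$, we show that only exponents which almost belong to $\Gamma^\circ$ contribute to the expansion.
    \item We deduce that small common periods of the remaining exponentials are almost periods of $F/G$, and let the radius of the ball tend to infinity.
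\end{enumerate}

Real series are the source of the counterexamples in \cite{alaifari2021phase,grohs2022foundational}, so item 1 may be read as an approximate converse to those constructions. We begin with the behaviour of an entire function near its weighted maximum.

\begin{lemma}\label{lem:flat}
    Let $H$ be entire with $0 < \norm{H}_* < \infty$, and let $x \in \bbC^d$ satisfy $\abs{H(x)} \rme^{-t\abs{x}^2} \geq (1-\kappa^2) \norm{H}_*$. Then, the function
    \begin{equation*}
        \psi(\zeta) := \frac{H(x + r_0 \zeta)}{H(x)} \rme^{-2 \sqrt t\, \overline x \cdot \zeta}
    \end{equation*}
    satisfies $\abs{\psi(\zeta) - 1} \leq C(\kappa^2 + \abs{\zeta}^2)$, for $\abs{\zeta} \leq 1$. In particular,
    \begin{equation}\label{eq:large}
        \abs{H(z)} \rme^{-t\abs{z}^2} \geq \tfrac12 \norm{H}_*, \qquad z \in \bbD(x,c r_0),
    \end{equation}
    and $H$ does not vanish identically on $\Lambda$.
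\end{lemma}

\begin{proof}
    For $z = x + r_0 \zeta$, we have
    \begin{equation*}
        \abs{H(z)} \rme^{-t\abs{z}^2} = \abs{H(x)} \rme^{-t\abs{x}^2} \abs{\psi(\zeta)} \rme^{-\abs{\zeta}^2}.
    \end{equation*}
    Hence, $\Re \psi(\zeta) \leq (1-\kappa^2)^{-1} \rme^{\abs{\zeta}^2}$, while $\psi(0) = 1$. The Borel--Carath\'eodory inequality on the disc of radius $2\abs{\zeta}$ in the complex line through $\zeta$ gives the estimate on $\psi$, and \eqref{eq:large} follows. The ball $\bbD(x,cr_0)$ meets $\Lambda$ by (R1).
\end{proof}

This allows us to settle item 1 for polynomials.

\begin{lemma}\label{lem:linear}
    Let $P$ be a polynomial with $\abs{\Im P(\lambda)} \leq \eta \rme^{t \abs{\lambda}^2}$, for $\lambda \in \Lambda$. Then, there is a real series $A$ such that
    \begin{equation*}
        \norm{P - A}_* \leq \kappa^{-2} \eta, \qquad \norm{A}_x \leq C \norm{P}_* \rme^{t\abs{x}^2}, \quad x \in \bbC^d.
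    \end{equation*}
\end{lemma}

\begin{proof}
    For $\mu \in \Lambda^\circ$, let $x_\mu := \overline \mu/(2t)$ and $k_\mu(z) := \rme^{\mu \cdot z - \abs{\mu}^2/(4t)}$, so that
    \begin{equation*}
        \abs{k_\mu(z)} \rme^{-t\abs{z}^2} = \rme^{-t\abs{z - x_\mu}^2}.
    \end{equation*}
    By (R2), the points $\sqrt t\, x_\mu$ have mutual distances at least $1/\kappa$. By (R1), we can choose $\lambda_\mu \in \Lambda$ with $\sqrt t \abs{\lambda_\mu - x_\mu} \leq C \kappa$. The real matrix $(k_\nu(\lambda_\mu) \rme^{-t\abs{\lambda_\mu}^2})_{\mu,\nu}$ thus has diagonal entries of modulus at least $3/4$, and the moduli of the other entries in each row sum to at most $1/4$. It is therefore invertible on $\ell^\infty$. We obtain $A = \sum_\mu \beta_\mu k_\mu$ with real coefficients $\abs{\beta_\mu} \leq 2 \norm{P}_*$ and $A(\lambda_\mu) = \Re P(\lambda_\mu)$, for all $\mu$. The bound on $\norm{A}_x$ follows by summing Gaussians.

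    Let $H := P - A$ and suppose that $\eta < \kappa^2 \norm{H}_*$. Since $A$ is real on $\Lambda$,
    \begin{equation}\label{eq:small}
        \abs{\Im H(\lambda)} \rme^{-t\abs{\lambda}^2} < \kappa^2 \norm{H}_*, \qquad \abs{H(\lambda_\mu)} \rme^{-t\abs{\lambda_\mu}^2} < \kappa^2 \norm{H}_*,
    \end{equation}
    for $\lambda \in \Lambda$ and $\mu \in \Lambda^\circ$. Choose $x$ as in Lemma~\ref{lem:flat} and $\lambda \in \Lambda \cap \bbD(x,Ch)$. By \eqref{eq:large} and \eqref{eq:small}, the arguments of $H(\lambda)$ and $H(\lambda + e_j)$ lie within $C\kappa^2$ of $\pi \bbZ$. On the other hand, Lemma~\ref{lem:flat} gives
    \begin{equation*}
        \abs{\frac{H(\lambda + e_j)}{H(\lambda)} \rme^{-2t \overline x \cdot e_j} - 1} \leq C \kappa^2.
    \end{equation*}
    Thus, $\abs{\sin \Im (2t \overline x \cdot e_j)} \leq C \kappa^2$, for all $j$, and (R3) yields $\mu \in \Lambda^\circ$ with $\abs{2t \overline x - \mu} \leq C\kappa^2/h$. This means that $\abs{x - x_\mu} \leq Ch$. So \eqref{eq:large} applies at $\lambda_\mu$ and contradicts \eqref{eq:small}.
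\end{proof}

To pass to $F/G$, we clear the denominator with an auxiliary real series. As in transcendence proofs, we find it by counting dimensions. From now on, $R$ is sufficiently large in terms of $F$, $G$ and $\kappa$, and
\begin{equation*}
    N := t R^2, \qquad S := \kappa N.
\end{equation*}
Note that $S/R^2 = \kappa t = \kappa^{-4d-1}$. Each of the quantities $R^2$, $S$, $\sqrt\kappa N$ and $N$ is thus much smaller than the next.

\begin{proposition}\label{prop:structure}
    There are real series $A$ and $B$ with the following properties.
    \begin{enumerate}
        \item[(i)] The exponents of $B$ lie in $\bbD(0,\kappa t R)$, and $\norm{B}_0 = 1$.
        \item[(ii)] We have $\norm{A}_x, \norm{B}_x \leq \rme^{CS + t\abs{x}^2}$, for $x \in \bbC^d$.
        \item[(iii)] We have $\abs{GA - FB} \leq \rme^{-N}$ on $\bbD(0,R)$ and $\lvert \Im (A \overline B) \rvert \leq \rme^{-N}$ on $\Gamma \cap \bbD(0,R)$.
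    \end{enumerate}
\end{proposition}

\begin{proof}
    Fix $z_0 \in \bbD(0,1)$ with $G(z_0) \neq 0$ and let $n := \lceil 8N \rceil$. We work in the Bergman space of the ball of radius $20R$ around $z_0$, with normalised volume. Let $V$ be the subspace of polynomials of degree less than $n$, so that $\dim V \leq CN^d$. The orthogonal projection $\Pi$ onto $V$ truncates the Taylor expansion at $z_0$.

    The operator $M : V \to V$, $MQ := \Pi(G^2 Q)$, has norm at most $\rme^{CR^2}$. It is triangular in the basis of monomials in $z - z_0$, with constant diagonal $G(z_0)^2$. If $k$ of its singular values are smaller than $\rme^{-S}$, then
    \begin{equation*}
        \abs{G(z_0)}^{2 \dim V} = \abs{\det M} \leq \rme^{-kS + CR^2 \dim V},
    \end{equation*}
    and hence $k \leq C \kappa^{4d+1} N^d$. By (R2), the real series with exponents in $\bbD(0,\kappa t R)$ form a real vector space of dimension at least
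    \begin{equation*}
        c (\kappa t R h)^{2d} = c \kappa^{4d} N^d > 2k.
    \end{equation*}
    There is thus a real series $B$ satisfying (i) for which $\Pi B$ is orthogonal to the left singular vectors belonging to these $k$ singular values. Consequently, $\Pi B = MQ$, for some $Q \in V$ of norm at most $\rme^{CS}$. On $\bbD(z_0,19R)$, the functions $F$, $G$, $B$ and $Q$ are bounded by $\rme^{CS}$. As $B - G^2Q$ vanishes to order $n$ at $z_0$, the Schwarz lemma gives
    \begin{equation}\label{eq:division}
        \abs{B - G^2 Q} \leq \rme^{CS - 8N} \quad \mbox{on } \bbD(0,5R).
    \end{equation}

    Let $E := FGQ$ and $\lambda \in \Lambda \cap \bbD(0,5R)$. If $G(\lambda) \neq 0$, then $F/G$ and $B$ are real at $\lambda$, so $\Im E = (F/G) \Im (G^2Q - B)$ there. Multiplying this by the trivial bound $\abs{\Im E} \leq \abs{FGQ}$, we obtain
    \begin{equation}\label{eq:almost_real}
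        \abs{\Im E(\lambda)}^2 \leq \rme^{CS - 8N}.
    \end{equation}
    This also holds if $G(\lambda) = 0$.

    Let $P$ be the Taylor polynomial of $E$ at the origin of degree less than $n$. By Cauchy's estimates, the homogeneous part of $E$ of degree $j$ is bounded by $\rme^{CS} (\abs{z}/15R)^j$. Hence, $\abs{E - P} \leq \rme^{CS - 8N}$ on $\bbD(0,5R)$. For $\abs{z} \geq 5R$, we find
    \begin{equation*}
        \abs{P(z)} \leq \rme^{CS} \left( \frac{\abs{z}}{5R} \right)^{n} \leq \rme^{CS + \frac{9}{25} t \abs{z}^2} \leq \rme^{CS - 16N + t\abs{z}^2}.
    \end{equation*}
    Thus, $\norm{P}_* \leq \rme^{CS}$ and, by \eqref{eq:almost_real}, Lemma~\ref{lem:linear} applies with $\eta = \rme^{CS - 4N}$. It yields a real series $A$ which satisfies (ii) and $\abs{A - E} \leq \rme^{CS - 3N}$ on $\bbD(0,R)$. For $B$, (ii) follows from (i). Finally, (iii) follows from \eqref{eq:division} and the estimate on $A - E$, because $GE = F \cdot G^2Q$ and because $E \cdot \overline{G^2Q} = F \overline G \abs{GQ}^2$ is real on $\Gamma$.
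\end{proof}

We turn to item 2. Since the points of $\Lambda^\circ$ are far apart, a series is usually dominated by a single term. The next lemma is a version of this principle, which is familiar from Wiman--Valiron theory and from the theory of amoebas \cite{purbhoo2008nullstellensatz}.

\begin{lemma}\label{lem:dominant}
    Let $(w_\mu)_{\mu \in \Lambda^\circ}$ be non-negative numbers, let $r \geq r_0/8$ and let $y, \nu \in \bbC^d$. Suppose that $U(x) := \log \sum_\mu w_\mu \rme^{\Re (\mu \cdot x)}$ is finite and satisfies
    \begin{equation*}
        U(x) \leq U(y) + \Re (\nu \cdot (x-y)) + \kappa^{-1/2}
    \end{equation*}
    on $\bbD(y,r)$. Then, there is a $\mu_* \in \Lambda^\circ$ such that
    \begin{equation*}
        \sum_{\mu \neq \mu_*} w_\mu \rme^{\Re (\mu \cdot x)} \leq \kappa\, w_{\mu_*} \rme^{\Re (\mu_* \cdot x)}, \qquad x \in \bbD(y,r/8).
    \end{equation*}
\end{lemma}

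\begin{proof}
    The numbers $q_\mu := w_\mu \rme^{\Re(\mu \cdot y) - U(y)}$ sum to one. Maximising $\Re((\mu - \nu) \cdot (x-y))$ over the ball shows that $q_\mu \leq \exp(\kappa^{-1/2} - r\abs{\mu - \nu})$. By (R2) and $r/h \geq 1/(8\kappa)$,
    \begin{equation*}
        \sum_{\abs{\mu - \nu} \geq 1/h} q_\mu \rme^{r\abs{\mu - \nu}/4} \leq C \exp(\kappa^{-1/2} - c\kappa^{-1}) \leq \frac{\kappa}{2}.
    \end{equation*}
    There is therefore an exponent $\mu_*$ with $\abs{\mu_* - \nu} < 1/h$. It is unique by (R2), and $q_{\mu_*} \geq 1/2$. The claim follows because $\abs{\mu - \mu_*} \leq 2 \abs{\mu - \nu}$, for $\mu \neq \mu_*$.
\end{proof}

For each $y \in \bbC^d$, choose $\gamma_y \in \Gamma \cap \bbD(y,Ch)$ and let
\begin{equation*}
    \Gamma_y := \{\gamma_y, \gamma_y + e_1', \dots, \gamma_y + e_{2d}'\}.
\end{equation*}
We measure how far $\rme^{\mu \cdot z}$ is from being real on $\Gamma$ by
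\begin{equation*}
    \varepsilon_\mu := \sum_{j=1}^{2d} \abs{\sin \Im (\mu \cdot e_j')}, \qquad s_\mu(y) := \sum_{\gamma \in \Gamma_y} \abs{\sin \Im (\mu \cdot \gamma)}.
\end{equation*}
Each point of $\Gamma_y$ is an integer combination of the points of $\Gamma_x$ with coefficients bounded by $C(1 + \abs{x-y}/h)$. Since $\abs{\sin}$ is subadditive, we have
\begin{equation}\label{eq:sines}
    \varepsilon_\mu \leq C s_\mu(x), \qquad s_\mu(y) \leq C \left( 1 + \frac{\abs{x-y}}{h} \right) s_\mu(x), \qquad x,y \in \bbC^d.
\end{equation}

The weights $s_\mu$ can be arbitrarily small, so the largest term of $A/B$ need not be visible in the imaginary part on $\Gamma$. We need a term which dominates \emph{after} the weights have been applied. To find one, we express the weighted sums through globally defined convex functions. For $\gamma \in \Gamma$, let
\begin{equation*}
    A^\gamma := \sum_\mu a_\mu \rme^{-2\rmi \Im (\mu \cdot \gamma)} \rme^{\mu \cdot z}.
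\end{equation*}
This operation is an isometric automorphism of each of our Banach algebras. With $A$ and $B$ from Proposition~\ref{prop:structure}, we define
\begin{equation*}
    u(x) := \log \norm{B}_x, \qquad v_y(x) := \log \sum_{\gamma \in \Gamma_y} \norm{A B^\gamma - A^\gamma B}_x.
\end{equation*}
These functions of $x$ are smooth and convex, except that $v_y$ may be identically $-\infty$. Moreover, $u$ is $\kappa t R$-Lipschitz and $\abs{u} \leq S$ on $\bbD(0,R)$.

We call $x$ \emph{good} if one term of $B$ contributes at least three quarters of $\norm{B}_x$, and \emph{bad} otherwise. At a good point, $\abs{B(x)} \geq \norm{B}_x/2$, and the Neumann series provides a real inverse with $\norm{B^{-1}}_x \leq 2/\norm{B}_x$. We can thus form the real series
\begin{equation*}
    \Phi := A B^{-1} = \sum_{\mu} \alpha_\mu \rme^{\mu \cdot z}.
\end{equation*}
Its coefficients depend on $x$ only through the choice of the dominant term of $B$. The identity $AB^\gamma - A^\gamma B = B B^\gamma (\Phi - \Phi^\gamma)$ shows that
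\begin{equation}\label{eq:comparison}
    \tfrac12 \rme^{v_y(x)} \leq \rme^{2u(x)} \sum_\mu \abs{\alpha_\mu} s_\mu(y) \rme^{\Re(\mu \cdot x)} \leq 2 \rme^{v_y(x)},
\end{equation}
for all good $x$ and all $y$. Bad points are rare wherever $u$ is close to affine.

\begin{lemma}\label{lem:bad}
    If $u$ exceeds its tangent plane at $y$ by at most $m$ on $\bbD(y,r)$, then the bad points in $\bbD(y,r/2)$ have volume at most $C m h^2 r^{2d-2}$.
\end{lemma}

\begin{proof}
    Let $q_\mu$ be the share of the exponent $\mu$ in $\norm{B}_x$. At a bad point $x$, (R2) gives
    \begin{equation*}
        \Delta u(x) = \frac12 \sum_{\mu,\nu} q_\mu q_\nu \abs{\mu - \nu}^2 \geq \frac{2}{h^2} \Big( 1 - \max_\mu q_\mu \Big) \geq \frac{1}{2h^2}.
    \end{equation*}
    Subtracting the tangent plane and integrating by parts against a cut-off function shows that the integral of $\Delta u \geq 0$ over $\bbD(y,r/2)$ is at most $Cmr^{2d-2}$.
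\end{proof}

The next proposition is the core of the paper. We locate a dominant term by touching a graph from above with a paraboloid, as in the Alexandrov--Bakelman--Pucci method.

\begin{proposition}\label{prop:core}
    For all $x \in \bbC^d$, we have
    \begin{equation*}
        \Psi(x) := u(x) + v_x(x) - 4t\abs{x}^2 \leq -\sqrt\kappa N.
    \end{equation*}
\end{proposition}

\begin{proof}
    Proposition~\ref{prop:structure}(ii) gives $\Psi(x) \leq CS - t\abs{x}^2$. If the claim fails, we can therefore choose $y$ with $\Psi(y) > -\sqrt\kappa N$ and $\Psi(y) \geq \sup \Psi - 1$. Then, $\abs{y} \leq R/2$ and $v_y$ is finite. Consider the convex function
    \begin{equation*}
        w(x) := u(x) + v_y(x) - u(y) - v_y(y) - 8t \Re (\overline y \cdot (x-y)),
    \end{equation*}
    which vanishes at $y$. If $x$ is good, then \eqref{eq:sines} and \eqref{eq:comparison} show that
    \begin{equation*}
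        v_y(x) \leq v_x(x) + \log (1 + \abs{x-y}/h) + C.
    \end{equation*}
    Together with $\Psi(x) \leq \Psi(y) + 1$, this yields
    \begin{equation}\label{eq:good_bound}
        w(x) \leq m(\abs{x-y}) \mbox{ for good } x, \qquad m(r) := 4tr^2 + \log(1 + r/h) + C.
    \end{equation}

    We extend this bound to the bad points by descending through the scales. Call $r$ \emph{admissible} if the bad points in $\bbD(y,2r)$ have less than half the volume of a ball of radius $r$. Since $u$ is Lipschitz, Lemma~\ref{lem:bad} shows that all sufficiently large $r$ are admissible.

    Let $r \geq r_0$ be admissible. For each $x \in \bbD(y,r)$, there is then a $\xi \in \bbD(0,r)$ such that both $x + \xi$ and $x - \xi$ are good. By convexity and \eqref{eq:good_bound}, we have $w \leq m(2r)$ on $\bbD(y,r)$. As $w(y) = 0$, it follows that $\abs{\nabla w(y)} \leq m(2r)/r$. On $\bbD(y,r)$, we thus have $w \geq -m(2r)$, and $w$ exceeds its tangent plane at $y$ by at most $2m(2r)$. This excess is the sum of the non-negative excesses of $u$ and $v_y$, so both of them obey the same bound. Since
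    \begin{equation*}
        h^2 r^{-2} m(2r) \leq C \kappa^2 \log(1/\kappa),
    \end{equation*}
    Lemma~\ref{lem:bad} shows that $r/4$ is admissible.

    Starting from $4^k r_0$ with $k$ large, we conclude that $r_0$ is admissible. On $\bbD(y,r_0)$, we therefore have $w \geq -C \log(1/\kappa)$, and $u$ and $v_y$ exceed their tangent planes at $y$ by at most $C \log (1/\kappa)$.

    We now apply Lemma~\ref{lem:dominant} twice. Applied to $u$, it shows that all points of $\bbD(y,r_0/8)$ are good and have the same dominant term. So one expansion $\Phi$ is valid on this whole ball. By \eqref{eq:comparison}, the function
    \begin{equation*}
        U(x) := \log \sum_\mu \abs{\alpha_\mu} s_\mu(y) \rme^{\Re (\mu \cdot x)}
    \end{equation*}
    differs there from $v_y - 2u$ by at most $\log 2$. Hence, Lemma~\ref{lem:dominant} also applies to $U$, with $r = r_0/8$, and provides an exponent $\mu_*$ which dominates this sum on $\bbD(y,r_0/64) \supset \Gamma_y$. Choose $\gamma \in \Gamma_y$ with $\abs{\sin \Im (\mu_* \cdot \gamma)} \geq s_{\mu_*}(y)/(2d+1)$. Because the $\alpha_\mu$ are real,
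    \begin{align*}
        \abs{\Im \Phi(\gamma)} &= \Big\lvert \sum_\mu \alpha_\mu \rme^{\Re (\mu \cdot \gamma)} \sin \Im (\mu \cdot \gamma) \Big\rvert \\
        &\geq \left( \frac{1}{2d+1} - \kappa \right) \abs{\alpha_{\mu_*}} s_{\mu_*}(y) \rme^{\Re(\mu_* \cdot \gamma)} \geq c\, \rme^{U(\gamma)}.
    \end{align*}
    Proposition~\ref{prop:structure}(iii) now gives
    \begin{equation*}
        \rme^{-N} \geq \abs{B(\gamma)}^2 \abs{\Im \Phi(\gamma)} \geq c\, \rme^{v_y(\gamma)},
    \end{equation*}
    so that $u(\gamma) + v_y(\gamma) \leq S - N + C$. On the other hand,
    \begin{equation*}
        u(\gamma) + v_y(\gamma) = w(\gamma) + \Psi(y) + 4t \abs{\gamma}^2 - 4t \abs{\gamma - y}^2 \geq -\sqrt\kappa N - C \log(1/\kappa).
    \end{equation*}
    These two bounds contradict each other for large $R$.
\end{proof}

It remains to carry out item 3. The exponents which survive Proposition~\ref{prop:core} are those in
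\begin{equation*}
    \calC_R := \{ \mu \in \Lambda^\circ \,;\, \abs{\mu} \leq R^3,\ \varepsilon_\mu \leq \rme^{-R^2} \}.
\end{equation*}

\begin{proposition}\label{prop:periods}
    Let $R$ be sufficiently large and let $p \in \bbD(0,4h)$ satisfy $\rme^{\mu \cdot p} = 1$, for all $\mu \in \calC_R$. Then, the function
    \begin{equation*}
        W_p(z) := F(z+p) G(z) - F(z) G(z+p)
    \end{equation*}
    satisfies $\abs{W_p} \leq \rme^{-R^2}$ on $\bbD(0,\sqrt\kappa R)$.
\end{proposition}

\begin{proof}
    Let $\ell := \sqrt{2d}\, r_0$ and
    \begin{equation*}
        \sigma(x) := \sum_{j=1}^{2d} \big( u(x + \ell \iota_j) + u(x - \ell \iota_j) - 2u(x) \big) \geq 0.
    \end{equation*}
    The convex hull of the points $x \pm \ell \iota_j$ contains $\bbD(x,r_0)$, so $u$ exceeds its tangent plane at $x$ by at most $\sigma(x)$ on that ball. The integral of the $j$-th summand over a segment parallel to $\iota_j$ telescopes and is at most $2\ell^2 \kappa t R$. The mean of $\sigma$ over $\bbD(0,\sqrt\kappa R)$ is thus at most $C\sqrt\kappa$. Hence, $\sigma \leq 1$ on a subset $X$ of this ball which has at least half its volume.

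    Fix $x \in X$. By Lemma~\ref{lem:dominant}, all points of $\bbD(x,r_0/8)$ are good and share one expansion $\Phi$. For $z$ in this ball, we have $t\abs{z}^2 \leq 4S$. Proposition~\ref{prop:structure} gives
    \begin{equation*}
        \norm{\Phi}_z \leq \rme^{CS}, \qquad \abs{F(z) - G(z) \Phi(z)} \leq \rme^{CS - N},
    \end{equation*}
    while \eqref{eq:sines}, \eqref{eq:comparison} and Proposition~\ref{prop:core} give
    \begin{equation}\label{eq:weighted}
        \sum_\mu \abs{\alpha_\mu} \varepsilon_\mu \rme^{\Re (\mu \cdot z)} \leq C \rme^{v_z(z) - 2u(z)} \leq \rme^{CS - \sqrt\kappa N}.
    \end{equation}
    Now let $z \in \bbD(x,4h)$. The bound on the norm of $\Phi$ throughout $\bbD(z,h)$ implies $\abs{\alpha_\mu} \rme^{\Re(\mu \cdot z)} \leq \rme^{CS - h\abs{\mu}}$. So the terms with $\abs{\mu} > R^3$ contribute at most $\rme^{-N}$ to $\Phi(z)$. By \eqref{eq:weighted}, those with $\varepsilon_\mu > \rme^{-R^2}$ contribute at most $\rme^{CS - \sqrt\kappa N}$. Therefore,
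    \begin{equation*}
        \Big\lvert F(z) - G(z) \sum_{\mu \in \calC_R} \alpha_\mu \rme^{\mu \cdot z} \Big\rvert \leq \rme^{CS - \sqrt\kappa N}.
    \end{equation*}
    The sum takes the same value at $x$ and $x + p$, so $\log \abs{W_p(x)} \leq CS - \sqrt\kappa N$.

    Finally, let $z \in \bbD(0,\sqrt\kappa R)$. On $\bbD(z,2\sqrt\kappa R)$, we have $\log \abs{W_p} \leq CS$, and $X$ fills at least the fraction $2^{-2d-1}$ of this ball. By subharmonicity, $\log \abs{W_p(z)} \leq CS - c\sqrt\kappa N \leq -R^2$.
\end{proof}

In dimension one, we can pass to the limit without any Diophantine assumption.

\begin{corollary}\label{cor:periodic}
    Let $d = 1$ and suppose that $\Lambda$ and $\Gamma$ are not commensurable. Then, $F/G$ is constant or has the period $2\pi\rmi/\rho$, for some non-zero $\rho \in \Lambda^\circ \cap \Gamma^\circ$.
\end{corollary}

\begin{proof}
    We first show that $\calC_R$ lies on a line through the origin for infinitely many integers $R$. Write $e_j' = \sum_k \Theta_{jk} e_k$ with $\Theta \in \bbR^{2 \times 2}$. For $\mu \in \calC_R$, the integer vector $(\Im (\mu e_k)/\pi)_k$ has length $O(R^3)$, and $\Theta$ maps it to within $O(\rme^{-R^2})$ of $\bbZ^2$. If $\calC_R$ contains two vectors which are linearly independent over $\bbR$, then Cramer's rule shows that $\Theta$ lies within $O(R^3 \rme^{-R^2})$ of a rational matrix $\Theta_R$ with denominator $O(R^6)$. If this happened for all large integers $R$, we would eventually have $\Theta_{R+1} = \Theta_R$. Then, $\Theta$ would be rational and the lattices would be commensurable.

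    For infinitely many integers $R$, we can thus write $\calC_R \subset \rho_R \bbZ$. Here, $\rho_R := R$ if $\calC_R = \{0\}$, and otherwise $\rho_R$ is a generator of the group generated by $\calC_R$. In the latter case, B\'ezout's identity expresses $\rho_R$ as a sum of $O(R^6)$ elements of $\calC_R$, so that $\varepsilon_{\rho_R} = O(R^6 \rme^{-R^2})$. In both cases, $p_R := 2\pi\rmi/\rho_R$ satisfies $R^{-3} \leq \abs{p_R} \leq 4h$. By Proposition~\ref{prop:periods}, $W_{p_R}/p_R$ tends to zero locally uniformly.

    If $\abs{\rho_R} \to \infty$ along a subsequence, we obtain $F'G - FG' = 0$, and $F/G$ is constant. Otherwise, $\rho_R$ equals a fixed non-zero $\rho \in \Lambda^\circ$ along a subsequence. Then, $\varepsilon_\rho = 0$, which means that $\rho \in \Gamma^\circ$, and $W_{2\pi\rmi/\rho} = 0$.
\end{proof}

\section{The main results}

We can now decide which fine lattices guarantee uniqueness in Gabor sign retrieval on the real line. Recall that $\delta_1 > 0$ is an absolute constant.

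\begin{theorem}[Main result]\label{thm:main}
    Let $\Lambda \subset \bbR^2$ be a $\delta_1$-dense lattice. Then, the following are equivalent.
    \begin{enumerate}
        \item[(i)] Any real-valued $f,g \in L^2(\bbR)$ with $\abs{\calG f} = \abs{\calG g}$ on $\Lambda$ satisfy $f = \pm g$.
        \item[(ii)] The lattice $\Lambda$ meets the frequency axis $\{0\} \times \bbR$ only at the origin.
    \end{enumerate}
\end{theorem}

\begin{proof}
    If (ii) fails, then $\Lambda \subset a\bbZ \times \bbR$, for some $a > 0$. By \cite[Section 2]{alaifari2021phase}, the linearly independent real-valued signals $\rme^{-\pi s^2} (\cos(\pi s/a) \pm \sin(\pi s/a))$ have the same Gabor transform magnitudes on $a\bbZ \times \bbR$. So (i) fails.

    Now assume (ii), which says that $\Lambda \subset \bbC$ contains no non-zero purely imaginary point. Passing to a sublattice, we may assume that $\Lambda$ is regular. Let $f$ and $g$ be as in (i), with $f \neq g$, and define $F$ and $G$ by \eqref{eq:FG}. Since $f$ and $g$ are real-valued,
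    \begin{equation}\label{eq:symmetry}
        F(\overline z) = -\overline{F(z)}, \qquad G(\overline z) = \overline{G(z)}.
    \end{equation}
    Together with \eqref{eq:bargmann}, this shows that \eqref{eq:standing} holds with $\Gamma := \overline \Lambda$. The two lattices are not commensurable: otherwise, for any non-real $\lambda \in \Lambda$, a non-zero integer multiple of $\lambda - \overline \lambda$ would lie in $\Lambda$. We may therefore apply Corollary~\ref{cor:periodic}.

    We claim that
    \begin{equation}\label{eq:reflection}
        F(\lambda) G(\overline \lambda) = F(\overline \lambda) G(\lambda), \qquad \lambda \in \Lambda.
    \end{equation}
    This is clear if $F/G$ is constant. Otherwise, $F/G$ has a period $2\pi\rmi/\rho$ with $\rho, \overline \rho \in \Lambda^\circ$. As $\Lambda^\circ$ is a real multiple of $\overline\Lambda$, it contains no non-zero purely imaginary point, and so $\rho = \overline \rho$. Then, $\rho(\lambda - \overline\lambda) = 2\rmi \Im(\rho\lambda) \in 2\pi\rmi\bbZ$. Thus, $\lambda - \overline\lambda$ is an integer multiple of the period, which proves \eqref{eq:reflection}.

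    By \eqref{eq:symmetry}, equation \eqref{eq:reflection} says that $\Re (F \overline G) = 0$ on $\Lambda$. The imaginary part vanishes there as well, so $FG = 0$ on $\Lambda$. Since $\norm{FG}_* < \infty$, Lemma~\ref{lem:flat} gives $FG \equiv 0$. Hence, $F \equiv 0$ and $f = -g$.
\end{proof}

For higher dimensions, let $\Lambda^* \subset \bbR^d \times \bbR^d$ denote the usual dual lattice. We call $\Lambda$ \emph{Diophantine} if there are $b, \tau > 0$ such that
\begin{equation*}
    \min \{ \abs{\xi}, \abs{\eta} \} \geq b \abs{(\xi,\eta)}^{-\tau}, \qquad (\xi,\eta) \in \Lambda^* \setminus \{0\}.
\end{equation*}
The Borel--Cantelli lemma, applied to the rows of $L^{-\mathsf T}$, shows that $L\bbZ^{2d}$ is Diophantine for almost every invertible matrix $L$. An explicit example is obtained by placing a square lattice, rotated by $\arctan \sqrt 2$, in each of the planes $(x_j,\omega_j)$ and taking the product.

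\begin{theorem}\label{thm:higher}
    Let $d \geq 1$ and let $\Lambda \subset \bbR^{2d}$ be a $\delta_d$-dense Diophantine lattice. If $f,g \in L^2(\bbR^d)$ are real-valued and $\abs{\calG f} = \abs{\calG g}$ on $\Lambda$, then $f = \pm g$.
\end{theorem}

\begin{proof}
    Sublattices of Diophantine lattices are Diophantine, so we may assume that $\Lambda$ is regular. Let $f \neq g$. As before, \eqref{eq:standing} holds with $\Gamma := \overline\Lambda$. Note that
    \begin{equation*}
        \Lambda^\circ = \{ \pi(-\eta + \rmi\xi) \,;\, (\xi,\eta) \in \Lambda^* \}.
    \end{equation*}
    If $\mu \in \calC_R$, then (R3) yields $\nu \in \Lambda^\circ$ with $\abs{\nu - \overline\mu} = O(\rme^{-R^2})$. The points $\mu + \nu$ and $\mu - \nu$ of $\Lambda^\circ$ have length $O(R^3)$. The imaginary part of the first and the real part of the second are $O(\rme^{-R^2})$. For large $R$, the Diophantine condition forces both points to vanish. Hence, $\calC_R = \{0\}$.

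    Letting $R \to \infty$ in Proposition~\ref{prop:periods} now gives $W_p \equiv 0$, for all $p \in \bbD(0,4h)$. So $F/G$ is constant, and $f$ and $g$ are linearly dependent. By Lemma~\ref{lem:flat}, the Bargmann transform of a non-zero signal does not vanish identically on $\Lambda$. The equality of the magnitudes thus implies $f \sim g$, which for real-valued signals means $f = \pm g$.
\end{proof}

Complex-valued signals have no reflection symmetry, and one lattice never determines them all \cite{alaifari2021phase}. Two fine lattices do, unless they are ruled out by the same counterexamples.

\begin{theorem}\label{thm:two}
    Let $\Lambda, \Gamma \subset \bbR^2$ be $\delta_1$-dense lattices. Then, the following are equivalent.
    \begin{enumerate}
        \item[(i)] Any $f,g \in L^2(\bbR)$ with $\abs{\calG f} = \abs{\calG g}$ on $\Lambda \cup \Gamma$ satisfy $f \sim g$.
        \item[(ii)] The set $\Lambda \cup \Gamma$ is not contained in a family of equidistant parallel lines.
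    \end{enumerate}
\end{theorem}

\begin{proof}
    By the main theorem of \cite{alaifari2021phase}, every family of equidistant parallel lines admits signals $f \not\sim g$ whose Gabor transform magnitudes agree on it. So (i) implies (ii).

    Conversely, (ii) means that $\Lambda^\circ \cap \Gamma^\circ = \{0\}$. This property passes to sublattices, so we may assume that both lattices are regular. It also implies that they are not commensurable. If $f \neq g$ have the same magnitudes on $\Lambda \cup \Gamma$, then Corollary~\ref{cor:periodic} shows that $F/G$ is constant, and $f \sim g$ follows as in the previous proof.
\end{proof}

\begin{remark}
    Square-integrability entered only through the growth condition in \eqref{eq:standing}, so all three theorems also hold for tempered distributions. By dilation, they extend to Gaussian windows of any width, with $\delta_d$ depending on the width. Our value of $\delta_d$ is very small, and we do not determine the optimal density. Problem 4.1 of \cite{grohs2022foundational} also remains open for windows other than Gaussians.
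\end{remark}

\begin{thebibliography}{99}

\bibitem{alaifari2021uniqueness}
R.~Alaifari and M.~Wellershoff, \emph{Uniqueness of STFT phase retrieval for bandlimited functions}, Appl. Comput. Harmon. Anal. \textbf{50} (2021), 34--48.

\bibitem{alaifari2021phase}
R.~Alaifari and M.~Wellershoff, \emph{Phase retrieval from sampled Gabor transform magnitudes: counterexamples}, J. Fourier Anal. Appl. \textbf{28} (2022). arXiv:2010.01078.

\bibitem{dedios2026phase}
J.~de Dios Pont, J.~Greilhuber, L.~Liehr and M.~A.~Taylor, \emph{Phase retrieval from a uniformly discrete point set}, arXiv:2609.28341.

\bibitem{grochenig2001foundations}
K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{grohs2023injectivity}
P.~Grohs and L.~Liehr, \emph{Injectivity of Gabor phase retrieval from lattice measurements}, Appl. Comput. Harmon. Anal. \textbf{62} (2023). arXiv:2008.07238.

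\bibitem{grohs2022foundational}
P.~Grohs and L.~Liehr, \emph{On foundational discretization barriers in STFT phase retrieval}, J. Fourier Anal. Appl. \textbf{28} (2022). arXiv:2111.02227.

\bibitem{grohs2023nonuniqueness}
P.~Grohs and L.~Liehr, \emph{Non-uniqueness theory in sampled STFT phase retrieval}, arXiv:2207.05628.

\bibitem{grohs2025squareroot}
P.~Grohs and L.~Liehr, \emph{Phaseless sampling on square-root lattices}, arXiv:2209.11127.

\bibitem{grohs2024multi}
P.~Grohs, L.~Liehr and M.~Rathmair, \emph{Multi-window STFT phase retrieval: lattice uniqueness}, arXiv:2207.10620.

\bibitem{grohs2025liouville}
P.~Grohs, L.~Liehr and M.~Rathmair, \emph{Phase retrieval in Fock space and perturbation of Liouville sets}, arXiv:2308.00385.

\bibitem{purbhoo2008nullstellensatz}
K.~Purbhoo, \emph{A Nullstellensatz for amoebas}, Duke Math. J. \textbf{141} (2008), 407--445.

\bibitem{wellershoff2022sampling}
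M.~Wellershoff, \emph{Sampling at twice the Nyquist rate in two frequency bins guarantees uniqueness in Gabor phase retrieval}, arXiv:2206.03946.

\end{thebibliography}

\end{document}
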